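\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,cite}
\def\ri{{\rm i}}
\def\sech{\operatorname{sech}}

\begin{document}

\title{Sharp existence threshold and transverse instability of solitary waves of a nonlocal nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Planar solitary waves of the defocusing nonlocal nonlinear Schr\"odinger model of nematic and thermal media are studied with no restriction on their amplitude. It is proved that, for every degree of nonlocality, solitary waves of finite power exist if and only if their velocity is below the Landau velocity, and that these waves are dark. No wave of finite energy travels at or above the sound velocity, which settles the supersonic nonexistence conjecture for this model. In particular, the anti-dark solitons predicted by Kadomtsev-Petviashvili reductions have no exact counterpart. For weak nonlocality, the dark waves constructed here converge to the Korteweg-de Vries soliton in the sonic limit. Whenever they move, they are shown to be transversely unstable, however strong the nonlocality may be.
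\end{abstract}

\section{Introduction}

Long-wave reductions are a standard route to solitary waves of non-integrable equations. One derives a Korteweg-de Vries (KdV) or a Kadomtsev-Petviashvili (KP) equation, and carries its solitons back to the original variables. For the defocusing nonlinear Schr\"odinger (NLS) equation with a local nonlinearity, this procedure is on firm ground: the reductions have been justified \cite{bgss,cr}, the dark solitons are explicit, and their transverse instability is known at all amplitudes \cite{kt,rt}. In general, however, such an expansion says nothing about waves of finite amplitude, and it cannot decide whether an exact solitary wave lies behind an approximate one. A small fifth-order dispersion, for instance, can destroy the KdV soliton \cite{prg,hm,am,ko}.

Both questions arise in media with a nonlocal response, such as nematic liquid crystals and thermal media. For the $(3+1)$-dimensional defocusing model of such media, Horikis and Frantzeskakis \cite{hf} formally derived Boussinesq and KP equations. They predicted small-amplitude solitary waves that are dark and transversely unstable for weak nonlocality, and anti-dark and stable for strong nonlocality. Anti-dark solitons do exist in a quasilinear truncation of the model \cite{dlq}, but in the full model they can resonate with linear waves \cite{es}. Numerical work and the analysis of soliton tails point to dark solitons for strong nonlocality as well, up to a maximal velocity \cite{kart,og}. Nonlocality has also been reported to suppress their transverse instability \cite{atf}.

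The closest rigorous results, which hold for broad classes of response functions, are due to de Laire and L\'opez-Mart\'inez \cite{dl1,dl2}. For the present model, they give black solitons, and traveling waves for \emph{almost every} velocity below the Landau velocity. The gaps in velocity are filled only if the nonlocality is sufficiently weak. They also exclude waves moving exactly at the sound velocity, except at the borderline between weak and strong nonlocality. The absence of supersonic waves in one dimension is stated as an open problem in \cite{dm} and as a conjecture in \cite{dl1}; see \cite{dl0} for results in higher dimensions.

Here we resolve these questions for the model of \cite{hf}, at all amplitudes and for all values of the nonlocality. In Section~2, we reduce the traveling wave problem exactly to a system with quadratic nonlinearity, and state our results. In Section~3, we construct a dark solitary wave for \emph{every} velocity below the Landau velocity, and recover the KdV soliton as a limit. We then prove that supersonic, and hence anti-dark, solitary waves do not exist, and that the Landau velocity is the sharp threshold for waves of finite power. In Section~4, we prove that the moving dark waves are transversely unstable. Section~5 summarizes what has been shown and what remains open.

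\section{Model and traveling wave equations}

\subsection{Continuous wave, characteristic velocities and solitary waves}

The field envelope $u$ and the nonlinear correction $n$ to the refractive index obey \cite{hf}
\begin{equation}
\ri u_z+\tfrac12(\Delta u-Du_{tt})-2nu=0,\qquad d\Delta n-2qn+2|u|^2=0,
\label{model}
\end{equation}
where $\Delta=\partial_x^2+\partial_y^2$ and $d,q>0$. We take $D<0$, so that the continuous wave (cw) $u=u_0\exp(-\ri C^2z)$, $n=C^2/2$, with $C^2=2|u_0|^2/q$, is modulationally stable. Setting
\[
u=u_0e^{-\ri C^2z}\Psi,\quad n=\tfrac12C^2(1+v),\quad Z=C^2z,\quad (X,Y,T)=\sqrt2\,C\,\bigl(x,y,t/\sqrt{|D|}\bigr),
\]
we obtain a system with a single parameter, $\delta=2d|u_0|^2/q^2$:
\begin{equation}
\ri\Psi_Z+\Psi_{XX}+\Psi_{YY}+\Psi_{TT}=v\Psi,\qquad v-\delta(v_{XX}+v_{YY})=|\Psi|^2-1.
\label{scaled}
\end{equation}
The parameter whose sign distinguishes weak ($\alpha>0$) from strong ($\alpha<0$) nonlocality in \cite{hf} is $\alpha=1-2\delta$.

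Linear waves $\exp[\ri k(X-cZ)]$, $k\neq0$, on the cw background correspond to real zeros of
\begin{equation}
Q(k)=(k^2-c^2)(1+\delta k^2)+2=\delta k^4+(1-\delta c^2)k^2+2-c^2.
\label{Q}
\end{equation}
Their phase velocity tends to the sound velocity $\sqrt2$ as $k\to0$. Its infimum is the Landau velocity $c_L$, given by
\begin{equation}
c_L^2=2\quad(\delta\le\tfrac12),\qquad c_L^2=\frac{2\sqrt{2\delta}-1}{\delta}<2\quad(\delta>\tfrac12).
\label{cL}
\end{equation}
Thus $Q>0$ on $\mathbb R$ exactly when $|c|<c_L$. A velocity $c$ corresponds to $cC/\sqrt2$ in the original variables, and $c_L$ is the maximal velocity found in \cite{og} from the linearized tails.

Traveling waves $\Psi=U(\xi)$, $v=v(\xi)$, with $\xi=X-cZ$, satisfy
\begin{equation}
U''=\ri cU'+vU,\qquad v-\delta v''=\eta,\qquad \eta\equiv|U|^2-1.
\label{tw}
\end{equation}
By a \emph{solitary wave} we mean a nonconstant solution of finite energy, that is, with $U',\eta,v\in L^2(\mathbb R)$. Then $v$ is the convolution of $\eta$ with the positive kernel $e^{-|\xi|/\sqrt\delta}/(2\sqrt\delta)$. The wave has \emph{finite power} if, in addition, $\eta\in L^1(\mathbb R)$. We will prove the following statements, for every $\delta>0$.

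\medskip\noindent
(I) \emph{For every $|c|<c_L$ there is a solitary wave for which $\eta$ and $v$ are even, decay exponentially, and have strictly negative Fourier transforms. It is dark, in the sense that $|\eta(\xi)|<-\eta(0)$ for all $\xi\ne0$.}

\medskip\noindent
(II) \emph{There is no solitary wave with $|c|\ge\sqrt2$, and no solitary wave of finite power with $|c|\ge c_L$.}

\medskip\noindent
(III) \emph{Every wave as in {\rm(I)} with $c\ne0$ is linearly unstable. Given any direction in the $(Y,T)$ plane and any sufficiently small $\sigma>0$, there is a vector $(\ell_1,\ell_2)\neq0$ in that direction for which the linearization of Eqs.~\eqref{scaled} has a nonzero solution proportional to $e^{\sigma Z}\cos(\ell_1Y+\ell_2T)$, with a smooth profile in $L^2(\mathbb R)$.}

\medskip
Oblique spatio-temporal waves, with $\xi=X\cos\beta+T\sin\beta-cZ$, satisfy Eqs.~\eqref{tw} with $\delta\cos^2\beta$ in place of $\delta$. They are therefore also covered by (I) and (II), apart from the purely temporal case $\cos\beta=0$, which is the explicitly solvable local problem.

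\subsection{An exact quadratic reduction}

A profile $U$ of finite energy is bounded \cite{dm}. Equations~\eqref{tw} then show, by induction, that $U'$, $\eta$ and $v$ belong to $H^\infty=\bigcap_mH^m(\mathbb R)$, so they vanish at infinity together with all their derivatives. As in \cite{dl1}, we pass to an equation for the intensity. For any solution of $U''=\ri cU'+vU$, the quantities $\rho=|U|^2$, $J={\rm Im}(\bar UU')$ and $K=|U'|^2$ satisfy the linear system
\begin{equation}
\rho''=2K-2cJ+2v\rho,\qquad J'=\tfrac12c\rho',\qquad K'=v\rho',
\label{lin}
\end{equation}
as well as the identity
\begin{equation}
I\equiv\rho'^2+4J^2-4\rho K=0.
\label{I}
\end{equation}
Since $\eta=v-\delta v''$, the last two equations in \eqref{lin} can be integrated, and give
\begin{equation}
\rho=1+\eta,\qquad J=\tfrac12c\eta,\qquad K=v\eta-\tfrac12v^2+\tfrac12\delta v'^2.
\label{JK}
\end{equation}
We thus arrive at the system
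\begin{equation}
\delta v''=v-\eta,\qquad \eta''+(c^2-4v)\eta=2v-v^2+\delta v'^2.
\label{sys}
\end{equation}
The state vector $\mathbf w=(v,v',\eta,\eta')$ of a solitary wave never vanishes, since otherwise $\mathbf w\equiv0$ and $U'\equiv0$. The eigenvalues of Eqs.~\eqref{sys} at $\mathbf w=0$ are $\ri k$, where $k$ runs over the complex zeros of $Q$.

Conversely, let $(v,\eta)$ be a nonzero solution of Eqs.~\eqref{sys} in $H^\infty$, and define $\rho,J,K$ by Eqs.~\eqref{JK}. Then Eqs.~\eqref{lin} hold. They imply $I'=0$, and hence $I=0$. At a point where $\rho>0$, prescribe $U=\sqrt\rho$ and $U'=(\frac12\rho'+\ri J)/\sqrt\rho$, and solve $U''=\ri cU'+vU$. Uniqueness for the linear system \eqref{lin} gives $|U|^2=\rho$ and $|U'|^2=K$ everywhere, so $U$ is a solitary wave.

Given the first of Eqs.~\eqref{sys}, the second is equivalent to
\begin{equation}
P''=(2-c^2)v+3v^2+5\delta v'^2,\qquad P\equiv\eta-\delta(c^2v-2v^2).
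\label{P}
\end{equation}
Since $P'$ vanishes at $\pm\infty$, a solitary wave cannot have $(2-c^2)v\ge0$ everywhere. This rules out $c^2=2$ for all $\delta$; the case $\delta\ne1/2$ is contained in \cite{dl1}. It also shows that an intensity hump, $\eta\ge0$, requires $c^2>2$. For waves of finite power, integration of Eq.~\eqref{P} yields
\begin{equation}
(c^2-2)\int\eta\,d\xi=\int(3v^2+5\delta v'^2)\,d\xi>0.
\label{power}
\end{equation}
Subsonic waves therefore always carry a power deficit, and anti-dark waves would have to be supersonic.

\section{Existence and nonexistence of solitary waves}

\subsection{Dark solitary waves below the Landau velocity}

Let $|c|<c_L$. Eliminating $\eta$ from Eq.~\eqref{P}, we find that Eqs.~\eqref{sys} are equivalent to
\begin{equation}
Q(-\ri\partial_\xi)v=-3v^2+2\delta(v^2)''-5\delta v'^2.
\label{four}
\end{equation}
With $v=-\int f(k)e^{\ri k\xi}dk$, this becomes
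\begin{equation}
Qf=\mathcal B[f],\qquad \mathcal B[f](k)=\int b\,f(k_1)f(k_2)\,ds,\qquad k_{1,2}=\tfrac12k\pm s,
\label{fix}
\end{equation}
where the kernel is positive:
\begin{equation}
b=3+2\delta k^2-5\delta k_1k_2=3+\tfrac34\delta k^2+5\delta s^2.
\label{b}
\end{equation}
Positivity suggests a fixed point argument in a cone, as in the work of Benjamin, Bona and Bose \cite{bbb} and of Bona and Chen \cite{bc}. Their cones consist of functions that decrease away from the origin, and are not suited to the present problem because $1/Q$ need not be monotone. We use a convexity property instead.

Let us say that a positive function $g(k)$ is \emph{of type $M$} if $\log g+Mk^2/2$ is convex. Types add under multiplication. Moreover, by H\"older's inequality, sums and convergent integrals of functions of type $M$ are of type $M$. Direct differentiation shows that $1+ak^2$, with $a\ge0$, is of type $a/4$. The function $1/Q$ is of type $M_0=\sup(\log Q)''$, which is finite and positive. Put
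\[
M=2M_0+\delta,\qquad G(k)=\frac{Q(0)}{Q(k)}\Bigl(1+\tfrac23\delta k^2\Bigr),
\]
and let $\mathcal K$ be the set of even functions $g$ of type $M$ with $g(0)=1$ and $g\le G$. This set is convex, and it contains $G$. Since $G=\mathcal O(k^{-2})$, it lies in the Hilbert space $\mathcal H=L^2\bigl((1+k^2)dk\bigr)$.

First, $\mathcal K$ is compact in $\mathcal H$. Indeed, for $g\in\mathcal K$ the function $\log g+Mk^2/2$ is even, convex and zero at the origin, so that
\[
e^{-Mk^2/2}\le g(k)\le G(k).
\]
Locally uniformly bounded convex functions are locally uniformly Lipschitz. Hence any sequence in $\mathcal K$ has a subsequence that converges locally uniformly to an element of $\mathcal K$. By dominated convergence, it also converges in $\mathcal H$.

Second, $\mathcal K$ is invariant under the normalized map
\[
S[g](k)=\frac{Q(0)}{Q(k)}\,\frac{\mathcal B[g](k)}{\mathcal B[g](0)}.
\]
Clearly $S[g]$ is positive and even, and $S[g](0)=1$. With $\|\cdot\|$ denoting the $L^2$ norm, we have $\mathcal B[g](0)=3\|g\|^2+5\delta\|kg\|^2$. The first form of $b$ and the Cauchy-Schwarz inequality give
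\[
\mathcal B[g](k)\le(3+2\delta k^2)\|g\|^2+5\delta\|kg\|^2\le\Bigl(1+\tfrac23\delta k^2\Bigr)\mathcal B[g](0),
\]
that is, $S[g]\le G$. For fixed $s$, and as functions of $k$, each factor $g(\frac12k\pm s)$ is of type $M/4$, while the second form of $b$ shows that $b$ is of type $\delta/16$. Consequently $S[g]$ is of type $M/2+\delta/16+M_0\le M$. It is this halving of the type under convolution that compensates for the factor $1/Q$, however close $|c|$ is to $c_L$.

Third, $S$ is continuous on $\mathcal K$. Convergence of $g$ in $\mathcal H$ implies pointwise convergence of $\mathcal B[g]$, and thus of $S[g]$, and the bound $S[g]\le G$ turns this into convergence in $\mathcal H$.

By Schauder's theorem, there is $g\in\mathcal K$ with $S[g]=g$. Since $\mathcal B$ is quadratic,
\begin{equation}
f=\frac{Q(0)}{\mathcal B[g](0)}\,g>0
\label{f}
\end{equation}
solves Eq.~\eqref{fix}, and we obtain a real, even solution $v\in H^1$ of Eq.~\eqref{four}. The right-hand side of that equation lies in $H^{-1}$, so $v\in H^3$, and iteration gives $v\in H^\infty$. By Section~2.2, $v$ defines a solitary wave. It decays exponentially because $Q$ has no real zeros, so that $\mathbf w=0$ is a hyperbolic equilibrium. Finally,
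\[
\eta=-\int(1+\delta k^2)f(k)\cos(k\xi)\,dk,
\]
whence $|\eta(\xi)|<-\eta(0)$ for $\xi\ne0$. This proves (I).

\subsection{The KdV limit}

We now connect these waves with the asymptotic theory. Fix $\delta<1/2$, and let $\epsilon^2=2-c^2\to0$. Then $Q(\epsilon\kappa)=\epsilon^2Q_\epsilon(\kappa)$, where
\[
Q_\epsilon=1+(1-\delta c^2)\kappa^2+\delta\epsilon^2\kappa^4,\qquad 1-\delta c^2\to\alpha>0.
\]
Hence $\epsilon^2M_0\le\sup Q_\epsilon''/Q_\epsilon$ and $(1+\kappa^2)G(\epsilon\kappa)$ are bounded uniformly in $\epsilon$. For any choice of fixed points $g$, the functions $g_\epsilon(\kappa)=g(\epsilon\kappa)$ are thus of bounded type and uniformly $\mathcal O((1+\kappa^2)^{-1})$. As above, they lie in a compact subset of $\mathcal H\setminus\{0\}$. By Eq.~\eqref{f}, $v(\xi)=-\epsilon^2\phi_\epsilon(\epsilon\xi)$, where
\[
\phi_\epsilon(\chi)=\frac{\int g_\epsilon(\kappa)e^{\ri\kappa\chi}d\kappa}{3\|g_\epsilon\|^2+5\delta\epsilon^2\|\kappa g_\epsilon\|^2}
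\]
stays in a compact subset of $H^1\setminus\{0\}$. Passing to the limit in Eq.~\eqref{four}, we see that every limit point is a nonzero even $H^1$ solution of $\phi-\alpha\phi''=3\phi^2$. There is only one such solution, and therefore
\begin{equation}
\epsilon^{-2}v(\chi/\epsilon)\longrightarrow-\tfrac12\sech^2\Bigl(\frac{\chi}{2\sqrt\alpha}\Bigr)\quad\text{in }H^1(\mathbb R).
\label{kdv}
\end{equation}
The dark soliton of the KdV reduction in \cite{hf} is thus a limit of exact solutions.

\subsection{Absence of anti-dark solitary waves}

Suppose now that a solitary wave exists with $c^2>2$. To reach a contradiction, we use the amplitude as independent variable, a device known from the fifth-order KdV equation \cite{hm,ko}; see also \cite{am} for nonexistence in that setting. What makes it effective here is that the intensity turns out to be a power series in $v$ with positive coefficients.

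\subsubsection{Positivity and symmetry}

At a critical point of $v$, Eqs.~\eqref{JK} give $K\le\eta^2/2$, and Eq.~\eqref{I} yields
\[
\eta'^2+c^2\eta^2=4\rho K\le2(1+\eta)\eta^2.
\]
If $\eta=0$ there, then $\eta'=0$ and $K=0$, so $\mathbf w=0$, which is impossible. Hence $\eta\ge v_*\equiv(c^2-2)/2>0$. At a local minimum we also have $v-\eta=\delta v''\ge0$, so that
\begin{equation}
v\ge v_*\quad\text{at every local minimum of }v.
\label{min}
\end{equation}
Since $v$ vanishes at infinity, it follows that $v>0$ everywhere.

Because $Q(0)<0$, the eigenvalues at $\mathbf w=0$ are $\pm\lambda$ and $\pm\ri\omega$, with $\lambda,\omega>0$. They satisfy
\begin{equation}
\lambda^2-\omega^2=\frac1\delta-c^2,\qquad r_1\equiv1-\delta\lambda^2=\frac{2}{\lambda^2+c^2}>0.
\label{eig}
\end{equation}
Let $y_\pm\in\mathbb R$ and $y_0\in\mathbb C$ be the corresponding linear coordinates. The quadratic part of the first integral $I$ is $\eta'^2-2\delta v'^2+c^2\eta^2-4v\eta+2v^2$. It is nondegenerate and conserved by the linearized flow, so it equals $a_1y_+y_-+a_2|y_0|^2$ with $a_2\ne0$. The condition $I=0$ then gives $|\mathbf w|^2\le{\rm const}\,(y_+^2+y_-^2)$ near the origin. For $L=y_+^2-y_-^2$ and large negative $\xi$, we deduce that
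\[
L'=2\lambda(y_+^2+y_-^2)+\mathcal O(|\mathbf w|^3)\ge\lambda(y_+^2+y_-^2)\ge\lambda L.
\]
Thus $0<L=\mathcal O(e^{\lambda\xi})$ and $\int_{-\infty}^\xi|\mathbf w|^2=\mathcal O(e^{\lambda\xi})$. Since $|\mathbf w'|=\mathcal O(|\mathbf w|)$, the orbit converges exponentially as $\xi\to-\infty$. It therefore lies on the strong unstable manifold of the origin, which is an analytic curve tangent to $(1,\lambda,r_1,\lambda r_1)$.

The half of this curve on which $v>0$ near the origin is a single orbit. The reflected functions $v(-\xi)$, $\eta(-\xi)$ also solve Eqs.~\eqref{sys}, so they trace the same orbit. After a translation, $v$ and $\eta$ are thus even, and
\begin{equation}
v'(0)=\eta'(0)=0.
\label{sym}
\end{equation}

\subsubsection{The intensity as a function of the refractive index}

Let $\xi_0\le0$ be the first critical point of $v$, and let $v_0=v(\xi_0)$. On $(-\infty,\xi_0)$ we have $v'>0$, and we may write $\eta=R(v)$ and $\delta v'^2=F(v)$. These functions are analytic on $[0,v_0)$; at $v=0$ this follows from the analyticity of the unstable manifold. Equations~\eqref{sys} become
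\begin{equation}
F=v^2-2\int_0^vR,\qquad
\frac1\delta\Bigl(FR''+\tfrac12F'R'\Bigr)+(c^2-4v)R=2v-2\int_0^vR,
\label{RF}
\end{equation}
where primes on $R$ and $F$ denote derivatives with respect to $v$. We substitute
\[
R=\sum_{m\ge1}r_mv^m,\qquad F=\delta\lambda^2v^2-\sum_{j\ge2}\frac{2r_j}{j+1}v^{j+1}.
\]
At order $v^m$, with $m\ge2$, the coefficient of $r_m$ is $\lambda^2m^2+c^2-r_1/\delta$. By Eqs.~\eqref{eig}, this equals $\lambda^2m^2+\omega^2$, and we obtain
\begin{equation}
(\lambda^2m^2+\omega^2)\,r_m=\Bigl(4-\frac2m\Bigr)r_{m-1}
+\frac1\delta\sum_{\substack{j+l=m+1\\ j,l\ge2}}\Bigl[\frac{2l(l-1)}{j+1}+l\Bigr]r_jr_l.
\label{rec}
\end{equation}
Since $r_1>0$, all $r_m$ are positive. By Pringsheim's theorem, a power series with nonnegative coefficients and finite radius of convergence is singular at the positive point of its circle of convergence. The series for $R$ therefore converges on all of $[0,v_0)$, and every derivative of $R$ is positive and increasing there.

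In particular, $F'=2(v-R)$ is strictly concave. It vanishes at $v=0$, and its integral over $[0,v_0]$ is $F(v_0)=0$. This forces
\begin{equation}
2\delta v''(\xi_0)=F'(v_0)<0.
\label{max}
\end{equation}
Moreover, $\eta'=R'v'>0$ for $\xi<\xi_0$, so $\eta'(\xi_0)\ge0$. We rule out the two possible cases in turn.

\subsubsection{Single-hump and multi-hump waves}

First, assume that $\eta'(\xi_0)=0$. Then, by uniqueness, $v$ and $\eta$ are even about $\xi_0$, so they are analytic functions of $(\xi-\xi_0)^2$. By Eq.~\eqref{max}, $(\xi-\xi_0)^2$ is in turn an analytic function of $v$ near $v_0$. Hence $R$ and $F$ extend analytically across $v_0$. Denote their $m$th derivatives at $v_0$ by $R_m$ and $F_m$. All $R_m$ are positive. We also have $F_0=0$, $F_1<0$, $F_2\le F_1/v_0<0$ by the concavity of $F'$, and $F_m=-2R_{m-1}<0$ for $m\ge3$. Differentiating the second of Eqs.~\eqref{RF} $N\ge2$ times at $v_0$ gives
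\[
(c^2-4v_0)R_N=(4N-2)R_{N-1}+\frac1\delta\sum_{m=0}^N\binom Nm\Bigl(|F_m|R_{N+2-m}+\tfrac12|F_{m+1}|R_{N+1-m}\Bigr).
\]
Every term on the right is nonnegative. Keeping only the first term with $m=2$, we find
\[
c^2-4v_0\ge\frac{N(N-1)}{2\delta}\,|F_2|\qquad\text{for all }N\ge2,
\]
which is impossible.

Second, assume that $\eta'(\xi_0)>0$. Then $\xi_0<0$, by Eq.~\eqref{sym}. The points $\pm\xi_0$ are strict local maxima of $v$, so the minimum of $v$ between them is attained in the interior. By Eq.~\eqref{min}, $v\ge v_*$ on $[\xi_0,-\xi_0]$. On this interval, Eq.~\eqref{P} gives
\[
P''=v(3v-2v_*)+5\delta v'^2>0.
\]
But $P'(\xi_0)=\eta'(\xi_0)>0$, whereas $P'(0)=0$. This is again a contradiction.

Together with the sonic case of Section~2.2, this shows that there is no solitary wave with $|c|\ge\sqrt2$, of any amplitude or any number of humps.

\subsection{Velocities between the Landau and sound velocities}

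It remains to consider $c_L\le|c|<\sqrt2$, a range that is nonempty only for $\delta>1/2$. The eigenvalues at the origin are then $\pm\ri\omega_1$ and $\pm\ri\omega_2$, with $0<\omega_1\le\omega_2$, and $\omega_1=\omega_2$ only for $|c|=c_L$. Suppose that a wave of finite power exists. Then $v$ and $v'$ are integrable, being convolutions of $\eta$ with integrable kernels. So is $\eta''$, by Eqs.~\eqref{sys}, and so is $\eta'$, by interpolation. Hence $\mathbf w\in L^1$.

For $|c|>c_L$, the linearized flow conserves a positive definite quadratic form $E(\mathbf w)$, so that
\begin{equation}
|E'|\le{\rm const}\,|\mathbf w|\,E.
\label{E}
\end{equation}
For $|c|=c_L$, no eigenvalue is the sum of two eigenvalues, and the quadratic terms can be removed by a near-identity change of variables. In suitable complex coordinates near the origin, we then have
\[
A'=\ri\omega_1A+B+\mathcal O(|\mathbf w|^3),\qquad B'=\ri\omega_1B+\mathcal O(|\mathbf w|^3).
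\]
Now take $E=|A|^4+|B|^2$. Since $|\mathbf w|^4$ and $|B||\mathbf w|^2$ are both $\mathcal O(E)$, inequality \eqref{E} holds again for large $|\xi|$.

In both cases $(\log E)'$ is integrable near infinity, which is incompatible with $E\to0$. This completes the proof of (II).

The assumption of finite power is needed for at most two values of $|c|$. Indeed, if $\omega_2\ne\omega_1$ and $\omega_2\ne2\omega_1$, the linear part is diagonalizable and the quadratic terms can be removed. In the new variables $|E'|\le{\rm const}\,|\mathbf w|^2E$, and $\mathbf w\in L^2$ already gives a contradiction. The two remaining values are $c_L$ and the root in $(c_L,\sqrt2)$ of $4(\delta c^2-1)^2=25\delta(2-c^2)$.

\section{Transverse instability of the dark solitary waves}

As in \cite{kt,rt}, we obtain growing modes from a neutral one. The criterion of \cite{rt} requires a Hessian that has exactly one negative eigenvalue and is monotone in the transverse wavenumber. We have neither property here, and rely instead on the positivity of $f$. Positivity in Fourier space was used for other spectral problems of solitary wave theory in \cite{albert}.

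\subsection{The linearized problem}

Consider a wave as in (I), with $c\ne0$. By Eq.~\eqref{I}, $\rho$ cannot vanish, so it is bounded below by a positive constant. Equations~\eqref{lin}--\eqref{JK} also give
\begin{equation}
2\rho\rho''-\rho'^2+(c^2-4v)\rho^2=c^2,\qquad \rho'''+(c^2-4v)\rho'-2v'\rho=0.
\label{rho}
\end{equation}
We perturb $\Psi$ and $v$ by $\frac12U(p+\ri\vartheta)$ and $\tilde v$, respectively, multiplied by $e^{\sigma Z}\cos(\ell_1Y+\ell_2T)$. Here $\sigma$ and the functions $p(\xi)$, $\vartheta(\xi)$, $\tilde v(\xi)$ are real. Let $\ell^2=\ell_1^2+\ell_2^2>0$, and fix the direction by $\ell_1^2=\gamma\ell^2$, with $0\le\gamma\le1$. The perturbation of the intensity is $h=\rho p$. Using $2\bar UU'=\rho'+\ri c\eta$, the linearization of Eqs.~\eqref{scaled} reads
\begin{equation}
\mathcal A\vartheta=\mathcal Dp,\qquad \mathcal Ap+\mathcal D\vartheta+2\rho\tilde v=0,\qquad \Lambda\tilde v=h,
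\label{linz}
\end{equation}
where, with $\partial=d/d\xi$,
\[
\mathcal A=-\partial\rho\,\partial+\ell^2\rho,\qquad \mathcal D=\sigma\rho-c\,\partial,\qquad \Lambda=1+\delta\gamma\ell^2-\delta\partial^2.
\]
Both $\mathcal A$ and $\Lambda$ are isomorphisms from $H^{m+2}$ to $H^m$. Hence Eqs.~\eqref{linz} reduce to
\begin{equation}
\mathcal L_\sigma p\equiv\bigl(\mathcal A+\mathcal D\mathcal A^{-1}\mathcal D+2\rho\Lambda^{-1}\rho\bigr)p=0.
\label{L}
\end{equation}

For $\sigma=0$, we can eliminate $\mathcal A^{-1}$ by means of the operator
\[
\mathcal E\psi=\ell^2\psi-\bigl[(\rho\psi)'/\rho\bigr]'.
\]
It is injective on $H^2$, since $\int\rho\psi\,\mathcal E\psi\ge\ell^2\int\rho\psi^2$, and it satisfies $\mathcal E\partial=\partial\rho^{-1}\mathcal A$. Therefore
\[
\mathcal E\bigl(\mathcal A+c^2\partial\mathcal A^{-1}\partial\bigr)p
=\ell^4h-\ell^2\Bigl[\rho p'+\frac{(\rho h)'}{\rho}\Bigr]'+\Bigl[\frac{(\rho(\rho p')')'+c^2p'}{\rho}\Bigr]'.
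\]
The first bracket equals $2h'$. The second equals $h'''+(c^2-4v)h'-2v'h$, as one sees by inserting $h=\rho p$ and using Eqs.~\eqref{rho}. Adding the term $2\mathcal E(\rho\tilde v)$, we obtain
\begin{equation}
\mathcal E\mathcal L_0p=\Omega h-\bigl(4vh'+2v'h+2\eta\tilde v'+4\eta'\tilde v\bigr)'+2\ell^2\eta\tilde v.
\label{EL}
\end{equation}
Here $\Omega$ is the Fourier multiplier with symbol
\[
\Omega(k)=\kappa^4-c^2k^2+\frac{2\kappa^2}{\Lambda(k)},\qquad \kappa^2=k^2+\ell^2,\qquad \Lambda(k)=1+\delta k^2+\delta\gamma\ell^2.
\]
Since $\Lambda(k)\le1+\delta\kappa^2$ and $|c|<c_L$, we have
\begin{equation}
\Omega(k)\ge\frac{\kappa^2Q(\kappa)}{1+\delta\kappa^2}\ge{\rm const}\,\kappa^2(1+\kappa^2),
\label{Om}
\end{equation}
with a positive constant independent of $k$ and $\ell$.

\subsection{Neutral and growing modes}

We write the right-hand side of Eq.~\eqref{EL} as $\Omega(1-\mathcal T_\ell)h$. In Fourier variables, $\mathcal T_\ell$ is the integral operator with kernel
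\begin{equation}
\mathcal T_\ell(k,k_2)=\frac{2\mathcal N f(k_1)}{\Omega(k)\Lambda(k_2)},\qquad k_1=k-k_2,
\label{T}
\end{equation}
where
\begin{align*}
\mathcal N&=k(k+k_2)\Lambda(k_2)+\bigl[k(k+k_1)+\ell^2\bigr](1+\delta k_1^2)\\
&=k^2b+\ell^2\bigl[1+\delta(k_1^2-\gamma kk_1+2\gamma k^2)\bigr],
\end{align*}
and $b$ is given by Eq.~\eqref{b}. The quadratic form in the last bracket is nonnegative, because $\gamma^2\le8\gamma$. The kernel \eqref{T} is therefore strictly positive for $\ell>0$. Furthermore, $\mathcal N\le{\rm const}\,\kappa^2(1+k_1^2+k_2^2)$, and Eq.~\eqref{Om} gives
\[
0<\mathcal T_\ell(k,k_2)\le{\rm const}\,\frac{(1+k_1^2)f(k_1)}{1+k^2+\ell^2}.
\]
Since $v\in H^2$, this bound is square integrable in $(k,k_1)$. Thus $\mathcal T_\ell$ is a Hilbert-Schmidt operator on $L^2$. By dominated convergence, it depends continuously on $\ell$, tends to zero as $\ell\to\infty$, and converges as $\ell\to0$ to the operator with kernel
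\[
\mathcal T_0(k,k_2)=\frac{2(1+\delta k^2)\,b\,f(k_1)}{Q(k)(1+\delta k_2^2)}.
\]
By Eq.~\eqref{fix}, $(1+\delta k^2)f$ is an eigenfunction of $\mathcal T_0$ with eigenvalue $2$.

We now use Jentzsch's theorem \cite{schaefer}: the spectral radius of a compact integral operator on $L^2$ with strictly positive kernel is a positive, algebraically simple eigenvalue. Let $\mu(\ell)$ be the spectral radius of $\mathcal T_\ell$. It is continuous in $\ell$ because the operators are compact, and we have $\mu(0)\ge2$ and $\mu(\infty)=0$. Hence there are $0<\ell_-<\ell_+$ with
\begin{equation}
\mu(\ell_-)>1>\mu(\ell_+).
\label{cross}
\end{equation}
A wavenumber at which $\mu=1$ corresponds to a neutral mode.

For $\sigma\ne0$, Eq.~\eqref{L} gives $\mathcal E\mathcal L_\sigma p=\Omega(1-\mathcal T_{\ell,\sigma})h$, where
\[
\mathcal T_{\ell,\sigma}=\mathcal T_\ell+\sigma\,\Omega^{-1}\mathcal E\bigl(c\rho\mathcal A^{-1}\partial+c\,\partial\mathcal A^{-1}\rho-\sigma\rho\mathcal A^{-1}\rho\bigr)\rho^{-1}.
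\]
The added term is bounded on $L^2$, is continuous in $\ell$, and has norm $\mathcal O(\sigma)$ uniformly on $[\ell_-,\ell_+]$. On this compact interval, $\mu(\ell)$ is uniformly separated from the rest of the spectrum. For small $\sigma$, there is thus exactly one eigenvalue $\mu(\ell,\sigma)$ of $\mathcal T_{\ell,\sigma}$ in a small disc around $\mu(\ell)$, and it is simple and continuous in $(\ell,\sigma)$ \cite{kato}. It is real, because $\mathcal T_{\ell,\sigma}$ maps real functions of $\xi$ to real functions.

The inequalities \eqref{cross} persist for small $\sigma$. Hence, for every sufficiently small $\sigma>0$, there is $\ell\in(\ell_-,\ell_+)$ with $\mu(\ell,\sigma)=1$. The corresponding real eigenfunction $h$ lies in $H^\infty$, since $\mathcal T_{\ell,\sigma}$ maps $H^m$ to $H^{m+2}$. Then $p=h/\rho$ satisfies $\mathcal E\mathcal L_\sigma p=0$, and the injectivity of $\mathcal E$ gives $\mathcal L_\sigma p=0$. Together with $\vartheta=\mathcal A^{-1}\mathcal Dp$ and $\tilde v=\Lambda^{-1}h$, this is a growing solution of Eqs.~\eqref{linz}, which proves (III). The case $\gamma=1$ is the snaking instability of the $(2+1)$-dimensional model, and $\gamma=0$ is its temporal analogue.

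\section{Conclusion}

We have determined the exact range of velocities of planar solitary waves of finite power for the nonlocal NLS model \eqref{model}: they exist if and only if $|c|<c_L$. The parameter $\alpha$ of the KP theory decides whether this range reaches the sound velocity ($\alpha\ge0$) or stops short of it ($\alpha<0$). In both cases the waves are dark. For $\alpha>0$, the waves we constructed converge to the KdV soliton of \cite{hf}. For every $\alpha$, they are linearly unstable to transverse perturbations whenever $c\ne0$. Thus the suppression reported in \cite{atf} cannot amount to complete stabilization of these stripes in an unbounded medium.

We have also proved that there are no sonic or supersonic waves of finite energy, so that the planar anti-dark solitons of the KP-II regime do not correspond to exact solitary waves. This does not conflict with their validity as approximate solutions over finite distances, or with the simulations in \cite{hf}. By analogy with the fifth-order KdV equation \cite{prg}, we expect them to emit radiation that is exponentially weak at small amplitude, but we have not estimated its size.

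Several questions remain open. We have not addressed the uniqueness of the dark waves, their nonlinear instability, or ring-shaped waves. Slowly decaying waves of infinite power are not excluded at the two resonant velocities of Section~3.4. It would also be of interest to know whether the Landau threshold is sharp for other response functions. For a Gaussian response, the numerical evidence discussed in \cite{dl2} suggests that it may not be.

\end{document}
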